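\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the infinitesimal rigidity of the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every surjective linear isometry between cotangent spaces of Teichm\"uller space with the Thurston norm is induced by an isometry of the underlying hyperbolic surfaces. We give a short proof for all surfaces of finite type. It uses neither Thurston's classification of the facets of the unit sphere nor estimates for differences of stretch vectors. In dimension two it rests on an exact formula: the cone over the facet of a curve has an area that depends only on the length of the curve.
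\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be an orientable surface of genus $g$ with $n$ punctures and negative Euler characteristic. Let $\T$ be its Teichm\"uller space, $\ML$ the space of compactly supported measured laminations (including $0$), and $\PML$ its projectivization. A \emph{curve} is an isotopy class of essential simple closed curves. Mapping classes may reverse orientation. The Thurston norm of $v\in T_X\T$ is
\[
\|v\|=\sup_{\mu\in\PML}(d_X\log\ell_\mu)(v),
\]
and $T_X^*\T$ carries the dual asymmetric norm. We prove the following analogue of Royden's theorem, which is the main theorem of Pan \cite{Pa}.

\begin{theorem*}
Let $X,Y\in\T$ and let $\Phi\colon T_X^*\T\to T_Y^*\T$ be a surjective $\R$-linear isometry. Then there is a mapping class $\varphi$ with $Y=\varphi X$, that is, one represented by an isometry $X\to Y$, such that $\Phi(d_X\ell_\mu)=d_Y\ell_{\varphi\mu}$ for all $\mu\in\ML$.
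\end{theorem*}

\subsection*{Earlier proofs}
Dumas, Lenzhen, Rafi and Tao \cite{DLRT} treated $S_{1,1}$, noting that this case was known to Gu\'eritaud and can be derived from \cite{Gu}. They compute stretch paths in coordinates, estimate the Thurston length of each facet of the unit sphere from both sides, and recover hyperbolic lengths as limits along Dehn twists.

Pan \cite{Pa} treated all surfaces. He uses Thurston's theorem that facets correspond to curves \cite[Theorem 10.1]{Th}, followed by the rigidity of the curve complex. He quotes \cite{DLRT} for $S_{1,1}$ and adapts its estimates to $S_{0,4}$. Independently, Huang, Ohshika and Papadopoulos \cite{HOP} gave a proof through a theory of faces of convex bodies and the asymptotics of stretch vectors, also relying on \cite{DLRT} in dimension two. For closed surfaces the face structure has since been described in detail \cite{BOP,OP}.

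\subsection*{What is new}
Only the proof is new. It makes three simplifications.
\begin{enumerate}
\item When $\dim\T\ge4$, the facet theorem and the theory of faces are replaced by two short lemmas. The norm detects when two laminations have intersection number zero, and this relation alone detects curves.
\item For $S_{1,1}$ we measure facets by \emph{area} instead of Thurston length. A linear map multiplies all areas by one constant, and the area attached to a curve is an explicit function of its length. The whole case then follows from one formula of hyperbolic trigonometry, without stretch paths, shear coordinates or train tracks.
\item The case $S_{0,4}$ needs no estimates, because its normed spaces are those of $S_{1,1}$.
\end{enumerate}
The non-geometric automorphisms of the curve complex of $S_{1,2}$ are excluded by one trace identity.

Some ideas are borrowed. Lemma \ref{zero} extends to laminations an argument that Pan gives for curves, and the additivity argument for \eqref{prop} is his. The set $\lambda^{\perp\perp}$ in Lemma \ref{curves} is a relative of the closure operations of \cite{HOP}. Reading the Farey combinatorics from the sizes of facets is an idea of \cite{DLRT}, whose formulas for stretch paths also yield the width of the segment in Lemma \ref{area}.

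\subsection*{Background}
Besides textbook facts on laminations and hyperbolic geometry \cite{CB,FLP}, we use the following classical results. All four are also used in \cite{Pa}.
\begin{itemize}
\item[(A)] \cite[Theorem 5.1]{Th} The map $\mu\mapsto p_\mu:=d_X\log\ell_\mu$ is a homeomorphism from $\PML$ onto the boundary of the unit ball $K_X\subset T_X^*\T$. Thus $\mu\mapsto d_X\ell_\mu$ is a homeomorphism $\ML\to T^*_X\T$, and $\|d_X\ell_\mu\|=\ell_\mu(X)$.
\item[(B)] \cite[\S\S2, 4]{Th} The support of any nonzero $\lambda\in\ML$ extends to a geodesic lamination $\Lambda$ whose complementary regions are ideal triangles. There are a smooth path $X_t$, $t\ge0$, with $X_0=X$, and marked $e^t$-Lipschitz maps $\psi_t\colon X\to X_t$ that send the leaves of $\Lambda$ to geodesics and multiply their arc length by $e^t$. In each triangle, $\psi_t$ is the identity on the central region bounded by three tangent horocycles. On each of the three spikes, with metric $dr^2+e^{-2r}dx^2$ ($r\ge0$, $0\le x\le1$), it is $(r,x)\mapsto(e^tr,x)$.
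\item[(C)] \cite{Ha,Iv,Ko,Lu1} If $\dim\T\ge4$, the curve complex is connected. If moreover $S\neq S_{1,2}$, each of its automorphisms is induced by a mapping class.
\item[(D)] \cite[\S3]{Th} Two points of $\T$ whose length functions on curves are proportional are equal.
\end{itemize}
There is nothing to prove for $S_{0,3}$. Section \ref{high} treats $\dim\T\ge4$, and Section \ref{low} treats the remaining surfaces $S_{1,1}$ and $S_{0,4}$.

\section{Dimension at least four}\label{high}

\begin{lemma}\label{zero}
For nonzero $\mu,\nu\in\ML$, we have $i(\mu,\nu)=0$ if and only if
\[
\|d_X\ell_\mu+d_X\ell_\nu\|=\|d_X\ell_\mu\|+\|d_X\ell_\nu\|.
\]
\end{lemma}

\begin{proof}
If $i(\mu,\nu)=0$, apply (A) to the measured lamination $\mu+\nu$. Conversely, assume the equality. By (A) there is $\lambda\in\ML$ with $d\ell_\lambda=d\ell_\mu+d\ell_\nu$ and $\ell_\lambda=\ell_\mu+\ell_\nu$ at $X$. Apply (B) to $\lambda$, and let $v$ be the initial velocity of $X_t$. Then $p_\lambda(v)=1$ and $p_\mu(v),p_\nu(v)\le1$. As $p_\lambda$ is a proper convex combination of $p_\mu$ and $p_\nu$, we get $p_\mu(v)=p_\nu(v)=1$. We show that this forces $\mu$, and likewise $\nu$, to be supported in $\Lambda$, so that $i(\mu,\nu)=0$.

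A leaf of $\mu$ that is not in $\Lambda$ enters a complementary triangle. It has a unit tangent vector that lies in the central region, or lies in a spike and is not parallel to $\partial_r$. (A geodesic parallel to $\partial_r$ runs into the central region.) On a neighbourhood $U$ of this vector, $\psi_t$ multiplies lengths by at most $((1-\varepsilon)e^{2t}+\varepsilon)^{1/2}$, for some $\varepsilon>0$. Curves $\gamma$ close to $\mu$ in $\PML$ spend at least a fixed proportion $\delta>0$ of their length in $U$. Differentiating at $t=0$ gives $p_\gamma(v)\le1-\varepsilon\delta$. Hence $p_\mu(v)<1$, a contradiction.
\end{proof}

Put $\lambda^\perp=\{\mu\in\ML: i(\lambda,\mu)=0\}$ and $\lambda^{\perp\perp}=\bigcap_{\mu\in\lambda^\perp}\mu^\perp$.

\begin{lemma}\label{curves}
Let $\dim\T\ge4$. A nonzero $\lambda\in\ML$ is a weighted curve if and only if
\[
\lambda^{\perp\perp}=\R_{\ge0}\lambda\neq\lambda^\perp .
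\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a curve, and extend it to a pants decomposition. This has at least two curves, so $\lambda^\perp\ne\R_{\ge0}\lambda$. An element of $\lambda^{\perp\perp}$ crosses no pants curve, so it is a weighted sum of them. Each pants curve other than $\lambda$ is crossed by a curve disjoint from $\lambda$, so its weight is zero.

Conversely, assume the condition. Every minimal component of $\lambda$ lies in $\lambda^{\perp\perp}$, so $\lambda$ is minimal. If it is not a weighted curve, it fills an open subsurface $W$ with geodesic boundary. Each minimal component of an element of $\lambda^\perp$ then has the same support as $\lambda$ or is disjoint from $W$. If $W\ne S$, a boundary curve of $W$ lies in $\lambda^{\perp\perp}$. If $W=S$, then $\lambda^\perp=\lambda^{\perp\perp}$. Both contradict the condition.
\end{proof}

For $S=S_{1,2}$ we recall the following \cite[Lemma 2.1]{Lu1}, \cite[\S3]{Lu2}. The hyperelliptic involution $\iota$ is an isometry of every point of $\T$. The quotient is a sphere with four cone points of order two and one cusp $*$, and we regard these five points as the punctures of $S_{0,5}$. Taking preimages identifies the two curve complexes, and extends to a homeomorphism $\ML(S_{0,5})\to\ML(S_{1,2})$ that doubles intersection numbers. So mapping classes of $S_{0,5}$ act on $\ML(S_{1,2})$. Those that fix $*$ lift to mapping classes of $S_{1,2}$.

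\begin{proof}[Proof of the Theorem when $\dim\T\ge4$]
By (A), the equation $\Phi(d_X\ell_\mu)=d_Y\ell_{f\mu}$ defines a homogeneous homeomorphism $f$ of $\ML$ with $\ell_{f\mu}(Y)=\ell_\mu(X)$. By Lemma \ref{zero}, $f$ and $f^{-1}$ preserve the relation $i(\mu,\nu)=0$. By Lemma \ref{curves}, $f$ therefore induces an automorphism of the curve complex. By (C) this comes from a mapping class $\varphi$ of $S$, or of $S_{0,5}$ if $S=S_{1,2}$. Since curves are dense in $\PML$, we have $f\mu=c(\mu)\,\varphi\mu$ for a continuous function $c>0$ on $\PML$.

If $\alpha,\beta$ are distinct disjoint curves, the linearity of $\Phi$ gives $f(\alpha+\beta)=f\alpha+f\beta$, that is,
\[
c(\alpha+\beta)(\varphi\alpha+\varphi\beta)=c(\alpha)\,\varphi\alpha+c(\beta)\,\varphi\beta .
\]
So $c(\alpha)=c(\beta)$. By connectedness and density, $c$ is constant, and
\begin{equation}\label{prop}
\ell_\mu(X)=c\,\ell_{\varphi\mu}(Y)\qquad(\mu\in\ML).
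\end{equation}
If $S=S_{1,2}$, Lemma \ref{twice} below shows that $\varphi$ lifts to $S$. In all cases (D) now gives $Y=\varphi X$ and $c=1$. Thus $f=\varphi$.
\end{proof}

\begin{lemma}\label{twice}
If $S=S_{1,2}$ and a mapping class $\varphi$ of $S_{0,5}$ satisfies \eqref{prop}, then $\varphi$ fixes $*$.
\end{lemma}

\begin{proof}
Suppose not. Take standard generators $s_1,\dots,s_5$ of $\pi_1(S_{0,5})$, with $s_5$ around $*$ and $s_4$ around $\varphi^{-1}(*)$. Let $\rho$ be the holonomy of $X/\iota$, and let $\rho'$ be that of $Y/\iota$ precomposed with $\varphi_*$. Both send $s_1,s_2,s_3$ to half-turns, but $\rho(s_4)$ is a half-turn while $\rho'(s_4)$ is parabolic. By \eqref{prop}, the $\rho'$-length of every curve is $k=1/c$ times its $\rho$-length.

Let $P,Q,R\in \mathrm{SL}_2(\R)$ lift the image of $(s_1,s_2,s_3)$ or of $(s_2,s_3,s_4)$ under $\rho$ or $\rho'$. Then $\tr P=\tr Q=0$, and we may assume $r=\tr R\in\{0,2\}$. The traces $x,y,z,t$ of $QR$, $PR$, $PQ$, $PQR$ exceed $2$ in absolute value, since these elements represent curves. Fricke's identity for three matrices (see \cite{Go}) reads
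\[
x^2+y^2+z^2+t^2+xyz=4-r^2+rzt .
\]
For both values of $r$ it forces $xyz<0$. Hence
\begin{equation}\label{fricke}
x^2+y^2+z^2+t^2-|xyz|=\begin{cases}4&\text{if } r=0,\\ 2zt&\text{if } r=2.\end{cases}
\end{equation}

First take $(s_1,s_2,s_3)$ and $\rho$. Write $|x|,|y|,|z|$ as $2\cosh a_j$ ($j=1,2,3$) and $|t|=2\cosh m$. Put $\sigma_0=(a_1+a_2+a_3)/2$ and $\sigma_j=\sigma_0-a_j$. Then \eqref{fricke} factors as in Heron's formula:
\[
(2\cosh m)^2=\prod_{j=0}^3 2\sinh\sigma_j .
\]
All $\sigma_j$ are positive, because this product is positive and any two of them have positive sum. For $\rho'$ the same equation holds with $km$ and $k\sigma_j$. But $(2\cosh km)^{1/k}=e^m(1+e^{-2km})^{1/k}$ strictly decreases with $k$, while $(2\sinh k\sigma_j)^{1/k}=e^{\sigma_j}(1-e^{-2k\sigma_j})^{1/k}$ increases. So $k=1$.

Now take $(s_2,s_3,s_4)$. Since $k=1$, the left side of \eqref{fricke} is the same for $\rho$ and $\rho'$. The right side is $4$ for $\rho$ and has absolute value greater than $8$ for $\rho'$, a contradiction.
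\end{proof}

\section{Dimension two}\label{low}

Let $S=S_{1,1}$. Then $\ML=\R^2/\pm1$, curves are the primitive vectors of $\Z^2$ up to sign, and the mapping class group is $\mathrm{GL}_2(\Z)$. From now on, sums of curves are sums of vectors. Implied constants may depend on the fixed point $X$. In particular $\ell_\gamma\asymp|\gamma|$.

Each basis $(\alpha,\beta)$ of $\Z^2$ gives Fenchel--Nielsen coordinates $(a,\tau)$, with $a=\ell_\alpha$, in which
\begin{equation}\label{FN}
\ell_{\beta+n\alpha}=G(a,\tau+na),\qquad \cosh\frac{G(a,u)}2=\coth\frac a2\,\cosh\frac u2 .
\end{equation}
(This is the hyperbolic Pythagorean theorem: after cutting along $\alpha$, the distance $d$ between its two copies satisfies $\cosh\frac d2=\coth\frac a2$.) By Wolpert's formula \cite{Wo}, the area element $|da\wedge d\tau|$ on $T_X\T$ does not depend on the basis. Solving \eqref{FN} with $q=e^{-|u|}$ gives
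\begin{equation}\label{G}
G=|u|+w(a)+E,\qquad w(a)=2\log\coth\frac a2,
\end{equation}
where
\[
E=2\log\frac{1+q+\sqrt{(1+q)^2-4q\tanh^2(a/2)}}{2}.
\]
The term $E$ is bounded. For $|u|\ge1$, it and its first derivatives are $O(e^{-|u|})$, uniformly in $a$. Put
\[
h(a)=w(a)-aw'(a)=2\log\coth\frac a2+\frac{2a}{\sinh a}>0 .
\]
Since $a$ is at least the systole of $X$, both $w(a)$ and $h(a)$ are $O(1)$.

The vectors $v\in T_X\T$ with $p_\alpha(v)=1$ are those with components $(\dot a,\dot\tau)=(a,\tau+s)$, $s\in\R$. Along such a vector $u=\tau+na$ has derivative $u+s$. So for $|u|\ge1$, \eqref{G} gives
\begin{equation}\label{key}
d\ell_{\beta+n\alpha}(v)-\ell_{\beta+n\alpha}
=\operatorname{sign}(u)\,s-h(a)+O\big((a+|u|+|s|)e^{-|u|}\big).
\end{equation}

We identify a nonzero $v\in T_X\T$ with the line $\{p:p(v)=1\}$ in $T_X^*\T$. The supporting lines of the convex set $K_X$ at $p_\mu$ then form a segment $F_\mu\subset T_X\T$. Its endpoints are the two one-sided tangents at $p_\mu$, and each is the limit of any chords shrinking to $p_\mu$ from the corresponding side. We call $p_\mu$ a \emph{corner} if $F_\mu$ is not a single point.

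\begin{lemma}\label{area}
For every curve $\alpha$, the point $p_\alpha$ is a corner. The triangle with apex $0$ and base $F_\alpha$ has area $A(\ell_\alpha)$, where
\[
A(a)=a\,h(a)=4\sum_{j\ge1\text{ odd}}\Big(a^2+\frac aj\Big)e^{-ja}.
\]
In particular, $A$ is strictly decreasing on $[2,\infty)$, and $\log A(a)\sim-a$ as $a\to\infty$.
\end{lemma}

\begin{proof}
As $n\to\pm\infty$, the points $p_{\beta+n\alpha}$ tend to $p_\alpha$ from the two sides. The chord through $p_\alpha$ and $p_{\beta+n\alpha}$ is the vector $(a,\tau+s_n)$ for which the left side of \eqref{key} vanishes. Hence $s_n\to\pm h(a)$. So $F_\alpha$ has endpoints $(a,\tau\pm h(a))$, and the triangle has area $ah(a)$. The series is the expansion in $e^{-a}$, and each of its terms decreases for $a\ge2$.
\end{proof}

\subsection*{The Farey tree}
Choose a basis $e_1,e_2$ minimizing $\ell_{e_1}+\ell_{e_2}$, and take it to be orthonormal. Every other curve $\gamma$ equals $\alpha+\beta$ for a unique basis $\{\alpha,\beta\}$ in the closed quadrant of $\gamma$. We call $\alpha,\beta$ the \emph{parents} of $\gamma$, and $\gamma+\alpha$, $\gamma+\beta$ its two \emph{children}. Let $I_\gamma\subset\PML$ be the open arc between the parents that contains $\gamma$. The curves in $I_\gamma$ are $\gamma$, its children, their children, and so on.

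If $\ell_\gamma\ge\ell_\beta$, then $|\tau+a|\ge|\tau|$ by \eqref{FN}. So the twist $\tau+a$ of the basis $(\alpha,\gamma)$ is positive, and $\ell_{\gamma+\alpha}>\ell_\gamma$. The same holds with $\alpha$ and $\beta$ exchanged. By minimality, $e_1\pm e_2$ are at least as long as their parents. Induction now gives, for every $\gamma\notin\{e_1,e_2,e_1\pm e_2\}$:
\begin{itemize}
\item[(i)] the parents of $\gamma$ are shorter than $\gamma$, and the other curves in $I_\gamma$ are longer than $\gamma$;
\item[(ii)] the parents can be ordered as $(\alpha,\beta)$ so that $\ell_\alpha\le\ell_\beta$ and $\tau>0$.
\end{itemize}

\begin{lemma}\label{smooth}
If $\lambda\in\PML$ is not a curve, then $p_\lambda$ is not a corner.
\end{lemma}

\begin{proof}
For any basis, $d\ell_\alpha\wedge d\ell_\beta=G_u(a,\tau)\,da\wedge d\tau$ and $|\tau|=\ell_\beta+O(1)$. Hence
\begin{equation}\label{det}
|d\ell_\alpha\wedge d\ell_\beta|\ge\tfrac12|da\wedge d\tau|\quad\text{for every basis with $\ell_\beta$ large enough.}
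\end{equation}
Let $\gamma$ be a long curve with parents as in (ii), and put $b=\ell_\beta$, so that $b\asymp|\gamma|$ and $\tau=b+O(1)$. Let $v_\gamma=(a,\tau+s)$ be the chord through $p_\alpha$ and $p_\beta$. Formula \eqref{key} with $n=0$ gives $s-h(a)=O(be^{-b})$. With $n=1$ it then gives
\[
d\ell_\gamma(v_\gamma)-\ell_\gamma=O(be^{-b}).
\]
For $\delta\in\{\alpha,\beta\}$, the chord $v_{\gamma+\delta}$ passes through $p_\delta$ and $p_\gamma$. So on the vector $v_\gamma-v_{\gamma+\delta}$, the covector $d\ell_\delta$ vanishes and $d\ell_\gamma$ is $O(be^{-b})$. Also $\|d\ell_\delta\|\le b$. Cramer's rule and \eqref{det} for the basis $(\delta,\gamma)$ give, in a fixed Euclidean norm,
\[
|v_\gamma-v_{\gamma+\delta}|=O(b^2e^{-b})=O(e^{-\varepsilon|\gamma|})
\]
for some $\varepsilon>0$. These bounds are summable over $\Z^2$. Adding them along branches of the tree, we get
\begin{equation}\label{osc}
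\sup_{\text{curves }\eta\in I_\gamma}|v_\eta-v_\gamma|\longrightarrow0\qquad\text{as }|\gamma|\to\infty .
\end{equation}
Now $\lambda$ lies in a sequence of arcs $I_{\gamma_j}$ shrinking to $\lambda$. Each $I_{\gamma_j}$ contains an arc $I_{\eta_j^-}$ on one side of $\lambda$ and an arc $I_{\eta_j^+}$ on the other. The chords $v_{\eta_j^\pm}$ converge to the two one-sided tangents at $p_\lambda$. By \eqref{osc} these coincide.
\end{proof}

\begin{proof}[Proof of the Theorem for $S_{1,1}$]
The map $\Phi$ takes $K_X$ onto $K_Y$ and corners onto corners. By Lemmas \ref{area} and \ref{smooth}, the induced homeomorphism of the circle $\PML$ permutes the curves, say $\gamma\mapsto\gamma'$. The adjoint of $\Phi$ takes $F_{\gamma'}$ onto $F_\gamma$ and multiplies all areas by one constant $\kappa>0$. So
\begin{equation}\label{kappa}
A(\ell_\gamma(X))=\kappa\,A(\ell_{\gamma'}(Y))\qquad\text{for every curve }\gamma .
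\end{equation}

Only finitely many curves have length less than $2$. So if $\gamma$ is long enough, the curves shorter than $\gamma$ are exactly those of greater area. By (i), $I_\gamma$ is then the largest open arc around $\gamma$ containing no curve of greater area. The same holds on $Y$, with its own Farey tree. By \eqref{kappa}, with finitely many exceptions, $I_\gamma$ is mapped onto $I_{\gamma'}$, and the parents of $\gamma$ to those of $\gamma'$.

Choose $\gamma=\alpha+\beta$ such that $I_\gamma$ contains no exception, and fix signs by lifting $\overline{I_\gamma}$ and $\overline{I_{\gamma'}}$ to cones in $\R^2$. Since $\alpha',\beta'$ form a basis, some $\varphi\in\mathrm{GL}_2(\Z)$ satisfies $\varphi\alpha=\alpha'$ and $\varphi\beta=\beta'$. Each curve is the sum of its parents, so by induction $\delta'=\varphi\delta$ for all curves $\delta\in I_\gamma$.

Since $\log A(a)\sim-a$, \eqref{kappa} shows that $\ell_{\varphi\delta}(Y)/\ell_\delta(X)\to1$ along every sequence of distinct curves in $I_\gamma$. This ratio is a continuous function on $\PML$, so it equals $1$ on $\overline{I_\gamma}$. Thus $\alpha$, $\beta$ and $\alpha+\beta$ have the same lengths on $X$ and on $\varphi^{-1}Y$. By \eqref{FN} these lengths determine $a$, $|\tau|$ and $|\tau+a|$, hence $\tau$. So $Y=\varphi X$. Finally, $\Phi$ agrees with the linear map $d_X\ell_\mu\mapsto d_Y\ell_{\varphi\mu}$ induced by $\varphi$ on the covectors $p_\delta$, $\delta\in I_\gamma$. These span $T_X^*\T$, so the two maps are equal.
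\end{proof}

\begin{proof}[Proof of the Theorem for $S_{0,4}$]
Both surfaces are quotients of $\R^2\setminus\Z^2$: the torus by $\Z^2$, and the sphere by the maps $x\mapsto\pm x+m$ with $m\in2\Z^2$. The group $\mathrm{GL}_2(\Z)$ acts on both. Both Teichm\"uller spaces are parametrized by the linear conformal structures on $\R^2$, and corresponding hyperbolic metrics lift to the same Poincar\'e metric on $\R^2\setminus\Z^2$. On both surfaces, curves are the images of lines of rational slope. A line with primitive direction $\gamma$ closes up after translation by $\gamma$ on the torus, and by $2\gamma$ on the sphere. So every length function on the sphere is twice the corresponding one on the torus, and the covectors $d\log\ell_\gamma$ are the same. The identification $\T(S_{0,4})=\T(S_{1,1})$ therefore preserves the Thurston norm. It is $\mathrm{GL}_2(\Z)$-equivariant, so the theorem for $S_{0,4}$ follows from that for $S_{1,1}$.
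\end{proof}

\begin{remark}
The last argument shows that the Thurston metrics of $S_{0,4}$ and $S_{1,1}$ are isometric. The separate assertion in the arXiv version of \cite{Pa} that the norm determines $(g,n)$ therefore needs an exception for this pair. This does not affect the Theorem, which concerns a fixed surface.
\end{remark}

\end{document}
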